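\documentclass[a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\si}{\sigma}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Random planar maps with random charges, and the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the geometry of large planar maps subject to the non-uniform cycle-length constraints of Bernardi and Fusy. In a uniform quadrangulation with $n$ faces we choose $m$ sources and $m$ sinks at random, and we condition every cycle to be long enough for the charge it encloses. We have two main results. First, if $m=o(\sqrt n)$, the conditioned map converges to the Brownian sphere, both for the graph distance and for a \emph{flow distance} defined by the charges. Second, $\sqrt n$ is the exact threshold for the flow distance: when $m\sim a\sqrt n$, its rescaled mean converges to an explicit, strictly decreasing function of $a$. In this window the map is coded in the limit by a Brownian excursion and by the sum of a Brownian snake and an independent Brownian bridge. The labels of the coding trees are not distances. We identify the limit by means of an exact formula for the mean flow distance.
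\end{abstract}
\maketitle

\section{Introduction}
Large random planar maps have a universal scaling limit. Le~Gall~\cite{LG} and Miermont~\cite{Mi13} proved that a uniform quadrangulation with $n$ faces, with distances multiplied by $(9/8n)^{1/4}$, converges to the \emph{Brownian sphere}. The same limit has since been found for many other families. The usual proof starts from a bijection with labelled trees whose labels record the distances to one vertex.

Bernardi and Fusy~\cite{BF} extended the bijective theory to \emph{charged maps}, in which every cycle must be at least as long as the total charge it encloses. They proposed to study large maps under random charges of size $n^{-1/4}$. A macroscopic region then carries a charge of order $n^{1/4}$, comparable to the length of the shortest cycles around it. The difficulty is that the trees coding such maps no longer record distances. In this article we treat a lattice version of this problem, and we show that the scale they proposed is critical.

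\medskip\noindent\textbf{The model.}
All our maps are planar and bipartite, and have a distinguished \emph{outer face} $f_0$. A \emph{charge function} $\si$ gives an even integer to each face, with total sum $0$. For a set $R$ of faces, let $\si(R)$ be its total charge and let $\partial R$ be the set of edges with exactly one side in $R$. We say that $\si$ \emph{fits} the map if
\begin{equation}\label{eq:fit}
-|\partial R|<\si(R)\le|\partial R|\qquad\text{for every non-empty set $R$ of inner faces.}
\end{equation}
This is the analogue, for charges carried by faces only, of the $\si$-girth condition of~\cite{BF}, which also has one strict inequality. The weak inequalities say that the positive charges can be carried to the negative ones along edge-disjoint paths of the dual map.

We view a rooted map as a map whose outer face has degree $2$, charge $0$ and a marked side, by doubling the root edge. Take a uniform rooted quadrangulation with $n$ inner faces. Give charge $+2$ to $m$ uniformly chosen inner faces (the \emph{sources}), charge $-2$ to $m$ others (the \emph{sinks}), and charge $0$ to the rest. Let $Q_{n,m}$ be this charged map conditioned on~\eqref{eq:fit}, an event of probability $3^{-m}$ (Corollary~\ref{cor:count}). Before conditioning, a macroscopic region has charge of order $\sqrt m$. The scale proposed in~\cite{BF} therefore corresponds to $m$ of order $\sqrt n$.

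Besides the graph distance $d$, a charged map has a second natural distance. For a closed walk $\gamma$, let $\si(\gamma)$ be the sum of the charges weighted by the clockwise winding numbers of $\gamma$. The \emph{flow distance} is
$$\rho(x,y)=\tfrac12\min\{|\gamma|-\si(\gamma):\ \gamma\text{ a closed walk through $x$ and $y$}\}.$$
It is a pseudo-metric with $\rho\le d$, and $\rho=d$ when $\si=0$. Its average over all fitting charge functions is the effective resistance (Remark~\ref{rk:res}).

\medskip\noindent\textbf{Main results.}
Throughout, $m=m(n)=o(n)$. Maps carry the uniform measure on their vertices, and their convergence is in law for the Gromov--Hausdorff--Prokhorov topology.

\begin{thm}\label{thm:sphere}
If $m=o(\sqrt n)$, then $(Q_{n,m},(9/8n)^{1/4}d)$ converges to the Brownian sphere. Moreover $n^{-1/4}\max_{x,y}(d(x,y)-\rho(x,y))\to0$ in probability.
\end{thm}

\begin{thm}\label{thm:mean}
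Suppose that $m/\sqrt n\to a\in[0,\infty]$, and let $x,y$ be independent uniform vertices of $Q_{n,m}$. Then $n^{-1/4}\,\E\rho(x,y)\to f(a)$, where $f(\infty)=0$ and
$$f(a)=\frac1{\pi\sqrt2}\int_0^\pi\!\!\int_0^\infty\frac{r\,e^{-r^2/2}}{\sqrt{\frac{\sqrt2}{3}\,r\sin\varphi+2a\sin^2\varphi}}\,dr\,d\varphi .$$
Consequently $(Q_{n,m},(9/8n)^{1/4}\rho)$ converges to the Brownian sphere if and only if $m=o(\sqrt n)$.
\end{thm}

The function $f$ decreases strictly from $f(0)=2\sqrt{3/\pi}\,\Gamma(5/4)=1.77\ldots$ to $0$.

The third result describes what appears at the threshold. We shall code $Q_{n,m}$, with a uniform marked vertex, by two sequences $H$ and $L$ of length $N=2n+1$. They give the heights in a pair of dual spanning trees. Let $\ee$ be a normalized Brownian excursion. Let $Z$ be the head of the Brownian snake, which given $\ee$ is centered Gaussian with covariance $\min_{[s,t]}\ee$. Let $\bb$ be a Brownian bridge independent of $(\ee,Z)$.

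\begin{thm}\label{thm:coding}
If $m/\sqrt n\to a<\infty$, then in law for the uniform topology,
$$\Big(\frac{H(\lfloor Nt\rfloor)}{\sqrt n},\frac{L(\lfloor Nt\rfloor)}{n^{1/4}}\Big)_{0\le t\le1}\longrightarrow\big(2\sqrt2\,\ee,\ \cL\big),\qquad \cL=(8/9)^{1/4}Z+\sqrt{8a}\;\bb .$$
If $m/\sqrt n\to\infty$, then $(H/\sqrt n,\ L/\sqrt{8m})$ converges in the same sense to $(2\sqrt2\,\ee,\bb)$.
\end{thm}

For $a=0$ this is the pair that codes the Brownian sphere~\cite{CS}. For $a=\infty$ the two trees are independent, as they are for maps weighted by their spanning trees~\cite{Mu,Sh}. The window $0<a<\infty$ joins these two universality classes.

Three things are not proved here. For $0<a<\infty$ we show that both rescaled metrics are tight and do not collapse (Section~\ref{sec:sphere}), but not that they have a unique limit. The ``only if'' in Theorem~\ref{thm:mean} concerns $\rho$, and we do not prove it for $d$. Finally, our charges are sparse and of unit order, while those proposed in~\cite{BF} are small and sit on all vertices.

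\medskip\noindent\textbf{Relation with earlier work.}
The bijection of Section~\ref{sec:bij} is not new in substance. Up to duality it is a case of the bijection of Albenque and Poulalhon~\cite{AP}, which builds on~\cite{Sc,Be}, and for $\si=0$ it is the slice decomposition~\cite{BG}. We use it rather than the mobiles of~\cite{BF} because its marked vertex is independent of the root, so that re-rooting is exact. Planar flows are related to shortest paths in~\cite{MN}, and their lattice structure is studied in~\cite{Fe}. Our two-component forests adapt Miermont's delayed sources~\cite{Mi09} to charged maps.

The identification of a limit by re-rooting is due to Le~Gall~\cite{LG}; see also~\cite{BJM}. It needs the law of the distance to one vertex, which is normally read on the labels. For simple triangulations, Addario-Berry and Albenque~\cite{AA} showed by a winding argument that the labels approximate this distance. Here the labels give only an upper bound. We obtain the lower bound in expectation, from an exact formula (Proposition~\ref{prop:exact}) for the mean of $\rho$ as a local time along a branch of the tree. This formula and its use are the new ingredient. The proof of Theorem~\ref{thm:coding} relies on~\cite{BM} and on the symmetrization idea of~\cite{AA}; related invariance principles are in~\cite{Ma,Mz}. At the other end of the window, the metric convergence of tree-weighted maps is the subject of the recent preprint~\cite{OA}, which we do not use.

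\medskip\noindent\textbf{Outline.}
Section~\ref{sec:bij} defines canonical forests and the bijection with trees. Section~\ref{sec:count} contains the exact formulas, and Section~\ref{sec:trees} states the estimates we need on random trees. We prove Theorem~\ref{thm:mean} in Section~\ref{sec:mean} and Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}. The proofs about canonical forests and about random trees are gathered in Sections~\ref{sec:pf-forest} and~\ref{sec:pf-trees}.

\section{Charged maps and blossoming trees}\label{sec:bij}
\subsection{Flows and canonical forests}
A \emph{dart} is an edge with a direction. A \emph{flow for $\si$} is a function $J$ from darts to $[-1,1]$ that changes sign under reversal, and such that the darts having a face $f$ on their right have total value $\si(f)$. The sum of $J$ along a closed walk $\gamma$ is then $\si(\gamma)$. Let $\delta_J(x,y)$ be the distance from $x$ to $y$ when each dart $e$ has length $1-J(e)\ge0$. For every flow $J$,
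\begin{equation}\label{eq:rho}
\rho(x,y)=\tfrac12\big(\delta_J(x,y)+\delta_J(y,x)\big).
\end{equation}
Hence $\rho$ is a pseudo-metric. The two darts of an edge have total length $2$, so $\rho\le d$.

Let $X$ be a set of one or two vertices. An \emph{$X$-forest} is a spanning forest $F$ with exactly one vertex of $X$ in each component. An edge outside $F$ is a \emph{cut edge} if it joins two components, and is \emph{ordinary} otherwise. An ordinary edge $e$ closes a cycle in $F$, and we denote by $R_e$ the set of faces that this cycle separates from $f_0$. The edges outside $F$ form a connected spanning subgraph of the dual map. The ordinary edges are its bridges, and the cut edges, if there are any, form its unique cycle.

We define an antisymmetric function $J_F$ on darts:
\begin{itemize}
\item on an edge of $F$, it equals $1$ in the direction away from $X$;
\item on an ordinary edge $e$, it equals $1$ in the direction that has $R_e$ on its right;
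\item on a cut edge, it equals $0$.
\end{itemize}
We call $F$ \emph{canonical} for $\si$ if $J_F$ is a flow for $\si$.

\begin{thm}\label{thm:forest}
If some $X$-forest is canonical for $\si$, then $\si$ fits the map. Conversely, suppose that $\si$ fits. Then every vertex $x$ has exactly one canonical $\{x\}$-forest, and every pair $x\ne y$ has exactly $\rho(x,y)$ canonical $\{x,y\}$-forests.
\end{thm}

We prove this in Section~\ref{sec:pf-forest}.

\begin{remark}\label{rk:res}
Fix a map and let $\si$ vary, also on $f_0$. The face sums of $J_F$ are even, so each $X$-forest is canonical for exactly one $\si$. Thus the fitting charge functions are as numerous as the spanning trees, and the sum of $\rho(x,y)$ over them is the number of $\{x,y\}$-forests. By Kirchhoff's formula, the average of $\rho(x,y)$ is the effective resistance between $x$ and $y$.
\end{remark}

\subsection{The bijection}
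A \emph{blossoming tree} is a rooted plane tree with four types of nodes: \emph{leaves}; \emph{sources}, with one child and two buds; \emph{neutral nodes}, with two children and one bud; and \emph{sinks}, with three children and no bud. The buds of a node are inserted in the ordered list of its children. Sources have charge $2$, sinks have charge $-2$, and the other nodes have charge $0$. Let $\cT_{n,m}$ be the set of blossoming trees with $m$ sources, $m$ sinks and $n-2m$ neutral nodes. These trees have $n+1$ leaves, $n$ buds and $N=2n+1$ nodes.

We list the nodes as $u_0,\dots,u_{N-1}$ in depth-first order and set $u_N=u_0$. We write $w\prec u$ if $w$ is a strict ancestor of $u$. Let $H(u)$ be the height of $u$. The \emph{label} $L(u)$ is the number of leaves minus the number of buds met before $u$ in the depth-first tour. We abbreviate $H(u_i)$ and $L(u_i)$ to $H(i)$ and $L(i)$.

Let $(M,\si)$ be a possible value of $Q_{n,m}$, let $x$ be a vertex, and let $F$ be the canonical $\{x\}$-forest. The edges outside $F$ form a dual spanning tree, which we root at $f_0$. Each inner face thus has a \emph{parent side}. Walk around the face, keeping it on the left and starting just after the parent side. Call each of the other sides a \emph{slot} or a \emph{bud} according to whether $J_F$ equals $1$ or $-1$ along it. A bud is always an edge of $F$. A slot is either the parent side of a child face, or an edge of $F$, which we regard as a leaf.

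The flow condition at an inner face $f$ reads $1+\#\text{buds}-\#\text{slots}=\si(f)$. The outer face has one bud and one slot. Hence the dual tree hanging from the slot of $f_0$ is an element $T$ of $\cT_{n,m}$. For a node $u$ of $T$, let $p(u)$ be the vertex of $M$ at which the slot occupied by $u$ begins.

\begin{prop}\label{prop:bij}
The triples $(M,\si,x)$ are in bijection with the pairs formed by a tree $T\in\cT_{n,m}$ and one bit, which says whether the marked side of $f_0$ is the bud or the slot. Moreover:
\begin{itemize}
\item[(a)] The end vertices of the leaves are the vertices other than $x$, each taken once. The end vertex of a leaf $v$ has depth $L(v)+1-\min L$ in $F$.
\item[(b)] With cyclic intervals, $d(p(u_i),p(u_j))\le L(i)+L(j)-2\max\big(\min_{[i,j]}L,\min_{[j,i]}L\big)$.
\item[(c)] If the subtree of $u_i$ consists of $u_i,\dots,u_{j-1}$, then $d(p(u_i),p(u_j))\le2+|L(j)-L(j-1)|$.
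\end{itemize}
\end{prop}
\begin{proof}
Gluing the faces along the parent sides only gives a polygon, whose boundary is the contour of $F$. This contour meets the leaves and buds of $T$ in depth-first order, and then the bud of $f_0$. It moves away from $x$ along leaves and toward $x$ along buds.

Conversely, any $T\in\cT_{n,m}$ gives a polygon whose boundary is a cyclic word with $n+1$ steps $+1$ and $n+1$ steps $-1$. There is exactly one way to glue these steps in pairs into a plane tree $F$ in which the steps $+1$ point away from one vertex $x$: match them as parentheses, starting from a minimum. The values carried by the sides are then those of $J_F$, so $F$ is canonical, and $\si$ fits by Theorem~\ref{thm:forest}. The two constructions are inverse to each other.

Up to an additive constant, $L(u)$ is the depth of $p(u)$ in $F$, and every local minimum of the contour occurs at the beginning of a leaf. This gives (a), and shows that the right-hand side of (b) is the distance in $F$. For (c), the slot of $u_i$ is an edge of $M$ starting at $p(u_i)$. From its end, the contour reaches $p(u_j)$ along $L(j-1)+1-L(j)$ buds.
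\end{proof}

\section{Counting charged maps and their flow distances}\label{sec:count}
In this section we draw two exact consequences of Theorem~\ref{thm:forest}. From now on $T$ is uniform in $\cT_{n,m}$. Every map has $n+2$ vertices, so $T$ codes $Q_{n,m}$ together with a uniform vertex $x$.

\begin{cor}\label{cor:count}
The conditioning event that defines $Q_{n,m}$ has probability $3^{-m}$.
\end{cor}
\begin{proof}
The buds of a source or of a neutral node can be placed in three ways. By the cycle lemma,
$$|\cT_{n,m}|=3^{n-m}\frac{(2n)!}{(n+1)!\,(n-2m)!\,m!^2}.$$
There are $2|\cT_{n,m}|/(n+2)$ fitting pairs $(M,\si)$. The number of all pairs is the number $2\cdot3^n(2n)!/(n!\,(n+2)!)$ of rooted quadrangulations, times $n!/((n-2m)!\,m!^2)$.
\end{proof}

For $w\prec v$, let $\beta(w,v)$ be the number of buds of $w$ that come after the child leading to $v$.

\begin{prop}\label{prop:exact}
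For independent uniform vertices $x,y$ of $Q_{n,m}$,
$$\E\rho(x,y)=\frac1{n+2}\,\E\sum_{v\text{ leaf}}\Big(\one_{L(v)=0}+2\sum_{w\prec v}\beta(w,v)\,\one_{L(w)=L(v)}\Big).$$
\end{prop}
\begin{proof}
By Theorem~\ref{thm:forest}, the sum of $\rho(x,y)$ over the $2(n+2)|\cT_{n,m}|$ quadruples $(M,\si,x,y)$ counts these quadruples equipped with a canonical $\{x,y\}$-forest $F$. Gluing the faces along the edges outside $F$ gives an annulus, bounded by the contours of the two components of $F$. As in Proposition~\ref{prop:bij}, such an annulus comes from a map with a canonical forest if and only if each boundary has as many leaves as buds. The map and the forest are then unique, and $x,y$ can be named in $2$ ways. The total charge is $0$, so if one boundary is balanced then so is the other.

Suppose that the dual cycle of cut edges has been given a direction. At each inner face on it, treat the entering side as a parent side and the exiting side as a slot. This replaces two values $0$ by $+1$ and $-1$, so it does not change the face sum. There are two cases.

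\emph{The face $f_0$ is on the cycle.} Direct the cycle so that it leaves $f_0$ through the marked side. Remove $f_0$, and turn the exiting side of the last face into a leaf $v$. We obtain an arbitrary tree of $\cT_{n,m}$ with an arbitrary marked leaf. One boundary consists of the leaves and buds before $v$, so the balance condition is $L(v)=0$. This case contributes $2\sum_T\sum_v\one_{L(v)=0}$.

\emph{The face $f_0$ is not on the cycle.} Then $f_0$ has a bud and a slot, and either can be marked. The dual path from $f_0$ reaches the cycle at a face $w$, through a side $s$ of $w$. Exactly one direction of the cycle makes the entering side of $w$, its exiting side and $s$ appear in this order around $w$. Choose it. Unglue $s$ and the entering side of $w$, and glue the entering side to the slot that $s$ has left. Turn $s$ into a bud, and the exiting side of the last face of the cycle into a leaf $v$. No face sum changes. We obtain an arbitrary tree of $\cT_{n,m}$ with a leaf $v$, an ancestor $w\prec v$, and one of the $\beta(w,v)$ buds of $w$ that come after the branch to $v$. The operation is reversible. One boundary of the annulus consists of the leaves and buds met between $w$ and $v$, so the balance condition is $L(w)=L(v)$. This case contributes $4\sum_T\sum_{w\prec v}\beta(w,v)\one_{L(w)=L(v)}$, where $v$ runs over the leaves.
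\end{proof}

\section{Scaling limit of the blossoming trees}\label{sec:trees}
In this section we split the labels into a snake part and a charge part. For $w\prec u$, let $\xi(w,u)$ be the number of children minus the number of buds of $w$ that come before the child leading to $u$. By induction, a subtree of total charge $c$ has $1-c$ more leaves than buds. Therefore
\begin{equation}\label{eq:label}
L(u_i)=\sum_{w\prec u_i}\xi(w,u_i)-\sum_{j<i,\ u_j\not\prec u_i}\si(u_j).
\end{equation}
Let $W(u)$ be the sum of $\xi(w,u)$ over the neutral nodes $w\prec u$. Let $B(i)=\sum_{j<i}\si(u_j)$, and let $A(u)$ be the number of sources and sinks $w\prec u$. Then
\begin{equation}\label{eq:split}
|L(i)-W(u_i)+B(i)|\le4A(u_i).
\end{equation}

Give random names to the nodes, and call \emph{unordered tree} the data of their types and genealogy. Given the unordered tree, the orders of children and buds at the different nodes are independent and uniform. For a neutral node $w\prec u$, the variable $\xi(w,u)$ is then centered with variance $1/3$, and $\beta(w,u)$ is uniform on $\{0,1\}$.

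\begin{lem}\label{lem:est}
There is a constant $C$ such that the following hold for large $n$.
\begin{itemize}
\item[(a)] $\E\max H^2\le Cn$ and $\E\max L^2\le C(\sqrt n+m)$.
\item[(b)] $\E\max A^2\le C(m^2/n+\log^2n)$.
\item[(c)] The number of leaves among $u_0,\dots,u_{i-1}$ is $i/2+o(n)$ in probability, uniformly in $i$.
\end{itemize}
\end{lem}

Lemma~\ref{lem:est} and Theorem~\ref{thm:coding} are proved in Section~\ref{sec:pf-trees}. By (c), the index of a uniform leaf, divided by $N$, converges jointly with $(H,L)$ to a uniform variable $U$ independent of $(\ee,Z,\bb)$.

\section{The mean flow distance}\label{sec:mean}
In this section we prove the convergence stated in Theorem~\ref{thm:mean}. Let $v$ be a uniform leaf and let
$$\Lambda=\sum_{w\prec v}\beta(w,v)\one_{L(w)=L(v)}.$$
Proposition~\ref{prop:exact} gives $\E\rho(x,y)=(2+o(1))\E\Lambda+O(1)$.

\subsection{Smoothing}
Condition on $v$ and on $T$ with its buds erased. The variables $\beta(w,v)$, $w\prec v$, are then independent. They vanish at sinks, are uniform on $\{0,1,2\}$ at sources, and are Bernoulli with parameter $1/3$ or $2/3$ at neutral nodes. Each $\xi(w,v)-\beta(w,v)$ is fixed by the conditioning.

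Let $k(w)$ be the number of nodes strictly between $w$ and $v$ that are not sinks, and let $Y_w$ be the sum of their variables $\beta$. By~\eqref{eq:label}, $L(v)-L(w)$ equals $Y_w+\beta(w,v)$ plus a fixed integer. The characteristic function of $Y_w$ is at most $e^{-ck(w)t^2}$ in modulus on $[-\pi,\pi]$, for some $c>0$. Fourier inversion gives, for all $j$,
\begin{equation}\label{eq:llt}
\PP(Y_w=j)\le\frac{C}{\sqrt{k(w)+1}},\qquad|\PP(Y_w=j+1)-\PP(Y_w=j)|\le\frac C{k(w)+1}.
\end{equation}

Fix a continuous probability density $g$ supported in $[-1,1]$, and put $g_\theta(z)=g(z/\theta)/\theta$. For $\eta,\theta>0$ define
$$\Lambda_{\eta,\theta}=\frac1{\sqrt n}\sum_{w\prec v,\ k(w)\ge\eta\sqrt n}\beta(w,v)\,g_\theta\Big(\frac{L(v)-L(w)}{n^{1/4}}\Big).$$
The ancestors that are not sinks have distinct values of $k(w)$. So by the first bound in~\eqref{eq:llt}, those with $k(w)<\eta\sqrt n$ contribute at most $C\sqrt\eta\,n^{1/4}+C$ to $\E\Lambda$. For any other ancestor, replace the indicator in $\Lambda$ by $n^{-1/4}g_\theta((L(v)-L(w))/n^{1/4})$. By~\eqref{eq:llt}, this changes the conditional mean of its term by at most $(C\theta/\eta+o(1))n^{-1/4}$. Since $\E H(v)\le C\sqrt n$, we get
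\begin{equation}\label{eq:smooth}
\limsup_n\big|n^{-1/4}\E\Lambda-\E\Lambda_{\eta,\theta}\big|\le C\sqrt\eta+C\theta/\eta .
\end{equation}

\subsection{The limit}
For $0<h<2\sqrt2\,\ee_U$, let $U_h$ be the last time before $U$ at which $\ee$ equals $\ee_U-h/(2\sqrt2)$. Realize the convergence of Theorem~\ref{thm:coding} almost surely. At every continuity point of $h\mapsto U_h$, the ancestors of $v$ at distance $(h+o(1))\sqrt n$ have index $(U_h+o(1))N$.

By Lemma~\ref{lem:est}(b), only $o(\sqrt n)$ ancestors are charged. Given $v$ and the unordered tree, the variables $\beta$ at the other ancestors are independent fair bits. Hence the sum of $\beta(w,v)$ over the $\lfloor h\sqrt n\rfloor$ closest ancestors is $h\sqrt n/2+o(\sqrt n)$ in probability, uniformly in $h\le H(v)/\sqrt n$. If $a<\infty$, it follows that
$$\Lambda_{\eta,\theta}\longrightarrow\frac12\int\one_{\eta<h<2\sqrt2\ee_U}\;g_\theta(\cL_U-\cL_{U_h})\,dh$$
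in law. If $a=\infty$ the limit is $0$, because $\sqrt m\gg n^{1/4}$ and $\bb_U\ne\bb_{U_h}$ for almost every $h$. In both cases the means converge, since $\Lambda_{\eta,\theta}\le CH(v)/(\theta\sqrt n)$ is bounded in $L^2$. With~\eqref{eq:smooth}, this settles the case $a=\infty$.

Let $a<\infty$ and put $\mu=U-U_h$. Given $(\ee,U)$, the difference $\cL_U-\cL_{U_h}$ is centered Gaussian with variance $h/3+8a\mu(1-\mu)$. Let $\theta\to0$ and then $\eta\to0$ in~\eqref{eq:smooth}. By dominated convergence,
\begin{equation}\label{eq:f}
\lim_n n^{-1/4}\E\rho(x,y)=\E\int_0^{2\sqrt2\ee_U}\frac{dh}{\sqrt{2\pi(h/3+8a\mu(1-\mu))}}.
\end{equation}

It remains to compute this expectation. With time taken modulo $1$, the process $t\mapsto\ee_{U-t}-\ee_U$ is a Brownian bridge~\cite{Ve,Bi}. It reaches the level $-z=-h/(2\sqrt2)$ exactly when $h\le2\sqrt2\,\ee_U$, and $\mu$ is the hitting time. This hitting time has the defective density
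$$\frac{z}{\sqrt{2\pi}\,\mu^{3/2}(1-\mu)^{1/2}}\exp\Big(-\frac{z^2}{2\mu(1-\mu)}\Big),\qquad0<\mu<1.$$
Put $s=\sqrt{\mu(1-\mu)}$. Symmetrizing under $\mu\mapsto1-\mu$ replaces $\mu^{-3/2}(1-\mu)^{-1/2}$ by $1/(2s^3)$. Now substitute $z=sr$ and $\mu=(1-\cos\varphi)/2$, so that $s=\frac12\sin\varphi$ and $d\mu=s\,d\varphi$. The right-hand side of~\eqref{eq:f} becomes $f(a)$.

\section{Convergence to the Brownian sphere}\label{sec:sphere}
In this section we prove Theorem~\ref{thm:sphere} and the last assertion of Theorem~\ref{thm:mean}. We first recall the limit. For $s,t\in[0,1]$, with cyclic intervals, let
$$d_Z(s,t)=Z_s+Z_t-2\max\big(\min\nolimits_{[s,t]}Z,\ \min\nolimits_{[t,s]}Z\big).$$
For $s\le t$, write $s\sim t$ if $\ee_s=\ee_t=\min_{[s,t]}\ee$. Let $D^*$ be the largest pseudo-metric on $[0,1]$ that is at most $d_Z$ and vanishes on these pairs. The Brownian sphere is the quotient metric space, with the image of Lebesgue measure. We use the following consequence of the uniqueness theorem~\cite[Corollary~7.3]{LG}: \emph{if $U,U'$ are uniform, independent, and independent of $(\ee,Z)$, then $D^*(U,U')$ has the law of $Z_U-\min Z$.}

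\subsection{The case without charges}
Let $m=0$. Then $\rho=d$, and $J_F$ sums to $0$ along closed walks. So $J_F$ is the gradient of the depth in $F$, and this depth equals $d(x,\cdot)$. By Proposition~\ref{prop:bij}(a), Theorem~\ref{thm:coding} and Lemma~\ref{lem:est}(a), the mean of $n^{-1/4}d(x,y)$ tends to $(8/9)^{1/4}\E[Z_U-\min Z]$. Comparing with Section~\ref{sec:mean} gives
\begin{equation}\label{eq:f0}
\E D^*(U,U')=(9/8)^{1/4}f(0).
\end{equation}

\subsection{Subsequential limits}
Suppose that $m/\sqrt n\to a<\infty$, and define
$$D_n(s,t)=(9/8n)^{1/4}\,d\big(p(u_{\lfloor Ns\rfloor}),p(u_{\lfloor Nt\rfloor})\big).$$
Define $D'_n\le D_n$ in the same way from $\rho$. By Proposition~\ref{prop:bij}(b), the triangle inequality and Theorem~\ref{thm:coding}, both sequences are tight with continuous limits. Along a subsequence we may assume that they converge uniformly and almost surely, jointly with the rescaled $H$ and $L$, to pseudo-metrics $D'\le D$.

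By Proposition~\ref{prop:bij}(a) and Lemma~\ref{lem:est}(c), every vertex is within distance $1$ of some $p(u)$, and the leaves are asymptotically equidistributed in $[0,1]$. Hence the rescaled maps converge, for $d$ and for $\rho$, to the quotients of $[0,1]$ by $D$ and by $D'$.

The end vertices of two independent uniform leaves are independent and uniform among the vertices other than $x$. The mean of their flow distance is therefore $\E\rho(x,y)+O(1)$. Lemma~\ref{lem:est}(a) gives uniform integrability, so Section~\ref{sec:mean} yields
\begin{equation}\label{eq:Dmean}
\E D'(U,U')=(9/8)^{1/4}f(a).
\end{equation}
In particular, for every finite $a$, both rescaled metrics are tight and no subsequential limit is almost surely a point.

\subsection{Identification of the limit}
Let $a=0$. Proposition~\ref{prop:bij}(b) gives $D\le d_Z$. We claim that $D(s,t)=0$ whenever $s\sim t$.

Suppose first that $\ee>\ee_s$ on $(s,t)$. For small $\theta>0$, let $(s_\theta,t_\theta)$ be the excursion interval of $\ee$ above the level $\ee_s+\theta$ that contains $(s+t)/2$. Consider the ancestor of $u_{\lfloor N(s+t)/2\rfloor}$ at height $\lfloor2\sqrt2(\ee_s+\theta)\sqrt n\rfloor$. For all but countably many $\theta$, the rescaled interval of indices of its subtree converges to $[s_\theta,t_\theta]$. The increments of $L$ are uniformly $o(n^{1/4})$, because its limit is continuous and vanishes at $0$ and $1$. So Proposition~\ref{prop:bij}(c) gives $D(s_\theta,t_\theta)=0$. Letting $\theta\to0$ gives $D(s,t)=0$. In general $\ee$ takes the value $\ee_s$ at most once in $(s,t)$, since its local minima are distinct. The claim then follows from the triangle inequality.

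By maximality of $D^*$, we have $D'\le D\le D^*$. By~\eqref{eq:f0} and~\eqref{eq:Dmean}, the variables $D'(U,U')$ and $D^*(U,U')$ have the same finite mean. They are therefore almost surely equal, and by continuity $D'=D=D^*$ everywhere. This holds along every convergent subsequence, which proves Theorem~\ref{thm:sphere}.

Finally, suppose that $m/\sqrt n\to a\in(0,\infty]$ along a subsequence. If $(Q_{n,m},(9/8n)^{1/4}\rho)$ converged to the Brownian sphere, Fatou's lemma and~\eqref{eq:f0} would give $f(a)\ge f(0)$, which is false. This completes the proof of Theorem~\ref{thm:mean}.

\section{Proof of Theorem~\ref{thm:forest} about canonical forests}\label{sec:pf-forest}
\subsection{Necessity of the fitting condition}
Let $F$ be canonical, and let $R$ be a non-empty set of inner faces. Then $\si(R)$ is the sum of $J_F$ over the darts of $\partial R$ that have $R$ on their right, so $\si(R)\le|\partial R|$. Follow a simple dual path of edges outside $F$ from a face of $R$ to $f_0$. It crosses each ordinary edge $e$ from $R_e$ to its complement. At a step where it leaves $R$, the corresponding dart thus has value $0$ or $1$. Hence $\si(R)>-|\partial R|$.

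\subsection{Perturbed flows}
Suppose now that $\si$ fits, and let $n$ be the number of inner faces. For small $\eta>0$, define $\si_\eta$ by subtracting $\eta$ from the charge of each inner face and adding $n\eta$ to that of $f_0$. By~\eqref{eq:fit}, $|\si_\eta(R)|\le|\partial R|$ for every set $R$ of faces. By the max-flow min-cut theorem in the dual map, there is a flow $K$ for $\si_\eta$.

Call a dart \emph{saturated} if it has value $1$. Every flow $J$ for $\si_\eta$ has the following properties.
\begin{itemize}
\item[(i)] The edges carrying a saturated dart contain no cycle. Indeed the sum of $J$ around a cycle is $\pm(\si(R)-\eta|R|)$, where $R$ is the set of enclosed faces, and this is not an integer.
\item[(ii)] If an $X$-forest $F$ is saturated in the direction away from $X$, then $J(e)=1-\eta|R_e|$ on each ordinary edge directed with $R_e$ on its right. Indeed the cycle closed by $e$ has even length and $\si(R_e)$ is even, so $J(e)+\eta|R_e|$ is an odd integer.
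\item[(iii)] We have $J=K+\nabla h$, where $\nabla h(uv)=h(v)-h(u)$. The functions $h$ that occur are those with $h(v)-h(u)\le\delta_K(u,v)$ for all $u,v$. Every vertex can be reached from $X$ along saturated darts if and only if $h=\min_{z\in X}(h(z)+\delta_K(z,\cdot))$.
\end{itemize}

For an $X$-forest $F$, choose a dual spanning tree among the edges outside $F$. Let $G_F$ be the function on darts obtained by sending one unit from each inner face to $f_0$ along this tree. It has sum $1$ around each inner face, and equals $|R_e|$ on an ordinary edge directed with $R_e$ on its right. So if $F$ is canonical, then $J_F-\eta G_F$ is a flow for $\si_\eta$ in which $F$ is saturated.

\subsection{One marked vertex}
By (iii), there is exactly one flow for $\si_\eta$ in which every vertex can be reached from $x$ along saturated darts. From now on $K$ denotes this flow. By (i), its saturated darts form an $\{x\}$-forest $F$. By (ii), $K=J_F-\eta G_F$, so $F$ is canonical. If $F'$ is another canonical $\{x\}$-forest, then $J_{F'}-\eta G_{F'}=K$ by uniqueness, and so $F'=F$.

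\subsection{Two marked vertices}
Keep $K$ and $F$, and write $\rho=\rho(x,y)$. Say that two numbers are \emph{near} if they differ by $O(\eta)$, with a constant depending only on the map. Each $\delta_K(u,v)$ is near the even integer $\delta_{J_F}(u,v)$. We have $\delta_K(x,\cdot)=\delta_{J_F}(x,\cdot)=0$, so by~\eqref{eq:rho}, $\delta_K(y,x)$ is near $2\rho$.

For $t\in\{1,3,\dots,2\rho-1\}$, put
$$h_t=\min(0,\ \delta_K(y,\cdot)-t),\qquad J^t=K+\nabla h_t,\qquad Y=\{h_t<0\}.$$
Then $y\in Y$ and $x\notin Y$. The function $h_t$ vanishes outside $Y$ and is near an odd integer on $Y$. Thus $J^t$ is near $0$ on the edges between $Y$ and its complement. By (i) and (iii), the saturated darts of $J^t$ form an $\{x,y\}$-forest $F_t$, with $Y$ as the component of $y$. By (ii), $J^t$ is near $J_{F_t}$. The face sums of $J_{F_t}$ are integers near those of $\si$, so $F_t$ is canonical. Along any path from $y$ to $x$ the sum of $J_{F_t}-J_F$ is $t$, so these $\rho$ forests are distinct.

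Conversely, let $F'$ be a canonical $\{x,y\}$-forest, and write $J_{F'}-\eta G_{F'}=K+\nabla h$ with $h(x)=0$. The difference $J_{F'}-J_F$ is odd on the cut edges of $F'$ and even elsewhere. So $h(y)$ is near an odd integer $-t$. Add a constant $O(\eta)$ to $h$ on the component of $y$, so that $h(y)=-t$. This changes only the values on the cut edges, which stay near $0$. Hence $K+\nabla h$ is still a flow for $\si_\eta$ in which $F'$ is saturated. By (iii), $0\le t\le\delta_K(y,x)$ and $h=h_t$. Therefore $t\in\{1,3,\dots,2\rho-1\}$ and $F'=F_t$. \qed

\section{Proofs of Theorem~\ref{thm:coding} and Lemma~\ref{lem:est} about random trees}\label{sec:pf-trees}
We treat the three terms of~\eqref{eq:split} separately. When $a=0$ the term $B$ is negligible by the moment bound below. Statements about its limit are to be ignored in that case.

\subsection{Heights and charges}
Let $S(i)$ be the sum over $j<i$ of the number of children of $u_j$ minus one. By the cycle lemma, the list of types of $u_0,\dots,u_{N-1}$ is a uniform arrangement of the given types, cyclically shifted at the first minimum of the corresponding walk $S$.

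Before the shift, $(S,B)$ has bounded exchangeable increments. The squared increments of $S$ sum to $N+o(n)$, those of $B$ sum to $8m$, and the products of the two increments sum to $-4m=o(\sqrt{nm})$. If $m\to\infty$, the invariance principle for exchangeable increments~\cite[Chapter~3]{Ka} shows that $(S/\sqrt N,B/\sqrt{8m})$ converges to a pair of independent Brownian bridges. The shift turns the first bridge into $\ee$~\cite{Ve}, and leaves the second an independent bridge.

Broutin and Marckert~\cite[Theorem~3]{BM} treat uniform plane trees with prescribed degrees. They assume that the degree distribution converges together with its variance, and that the largest degree is $o(\sqrt N)$. When the limiting variance is $1$, as it is here, they prove that $(H,S)/\sqrt N\to(2\ee,\ee)$. Thus
\begin{equation}\label{eq:HB}
\big(H/\sqrt n,\ B/\sqrt{8m}\big)\longrightarrow(2\sqrt2\,\ee,\ \bb).
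\end{equation}
The number of leaves among the first $i$ nodes is $(i-S(i))/2+O(m)$, which proves Lemma~\ref{lem:est}(c).

We also need two moment bounds, and the cyclic shift affects them only by bounded factors. Before the shift, $B(i)/(N-i)$ is a martingale. Doob's inequality and time reversal then give $\E\max B^2\le Cm$. Next, let $\kappa_1$ be the least constant such that
$$|S(j)-S(i)|\le\kappa_1\sqrt N\,(|j-i|/N)^{1/3}\qquad\text{for all }i,j.$$
By Hoeffding's inequality for sampling without replacement~\cite{Ho} and Kolmogorov's criterion, every moment of $\kappa_1$ is bounded in $n$. The same holds for the constant $\kappa_2$ of the mirror image of $T$, which has the same law.

\subsection{Tightness of the snake part}
Let $d^\circ$ be the tree distance in which the edges from a neutral node to its children have length $1$ and all other edges have length $0$. Given the unordered tree, $W(u)-W(v)$ is a sum of at most $d^\circ(u,v)$ independent centered terms bounded by $2$. So $W$ has sub-Gaussian increments for $\sqrt{d^\circ}$.

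The value $S(i)$ counts the later siblings of $u_i$ and of its ancestors. Hence the path from $u_i$ to $u_j$ contains at most $S(i)+S(j)-2\min_{[i,j]}S$ edges joining a neutral node to its first child. The mirror image bounds the edges to second children in the same way. If two nodes are at most $\ell$ apart in both depth-first orders, their $d^\circ$-distance is thus at most $2(\kappa_1+\kappa_2)\sqrt N(\ell/N)^{1/3}$.

Let $\kappa$ be the minimum of $\kappa_1+\kappa_2$ over all orderings of the unordered tree. Then the $d^\circ$-diameter is at most $2\kappa\sqrt N$. For each $r>0$, the nodes are covered by at most $(1+2\kappa/r)^6$ sets of diameter at most $r\sqrt N$. Dudley's entropy bound~\cite[Section~2.2]{VW} shows that, given the unordered tree,
$$\Big\|\max_{d^\circ(u,v)\le r\sqrt N}|W(u)-W(v)|\Big\|_{2}\le Cn^{1/4}\int_0^{\sqrt r}\sqrt{\log(2+\kappa/s^2)}\,ds .$$
Taking $r=2\kappa$ gives $\E\max W^2\le C\sqrt n$. Moreover $d^\circ(u_i,u_j)$ is at most $2$ plus twice the oscillation of $H$ on $[i,j]$. By~\eqref{eq:HB}, the process $W(u_{\lfloor Nt\rfloor})/n^{1/4}$ is therefore tight, with continuous limits.

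\subsection{Charged ancestors}
Let $n_c$ be the number of nodes with $c$ children. Prescribe an ancestral line of length $h$, by giving for each ancestor its number of children and the rank of the child followed. Suppose that $h_c$ of these ancestors have $c$ children. The rest of the tree is a forest of $r\le2h+1$ trees, which can be chosen in $r\,(N-h-1)!/\prod_c(n_c-h_c)!$ ways. So the expected number of nodes with this ancestral line is
$$r\,\frac{\prod_c n_c(n_c-1)\cdots(n_c-h_c+1)}{(N-1)(N-2)\cdots(N-h)}.$$

Draw $h$ of the $N-1$ child positions of a fixed tree without replacement. The fraction above is the probability that they belong to distinct nodes and follow the prescribed pattern. Exactly $4m$ positions belong to charged nodes. Hence the expected number of nodes with $H(u)=h$ and $A(u)\ge j$ is at most $(2h+1)\PP(X\ge j)$, where $X$ is hypergeometric with mean $2mh/n$. Chernoff's bound gives $\PP(X\ge j)\le2^{-j}$ for $j\ge6\,\E X$. So with probability $1-O(n^{-8})$,
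$$A(u)\le12\,mH(u)/n+10\log_2n\qquad\text{for all }u.$$

We have $H(u)=d^\circ(u_0,u)+A(u)$ and $m=o(n)$. On the same event, for large $n$, this gives $\max H\le4\kappa\sqrt N+20\log_2n$. The bounds on $H$ and $A$ in Lemma~\ref{lem:est} follow, and the bound on $L$ follows from~\eqref{eq:split}. In particular $\max A=o(n^{1/4}+\sqrt m)$ in probability.

\subsection{The joint limit}
By~\eqref{eq:split} and the symmetry of $\bb$, it remains to show that $W/n^{1/4}$ converges, jointly with~\eqref{eq:HB}, to $(8/9)^{1/4}Z$, where $(\ee,Z)$ is independent of $\bb$. Let $v_1,\dots,v_q$ be independent uniform nodes, and let $I_i$ be the index of $v_i$. By tightness, it suffices to find, for every $q$, the joint limit of the rescaled variables $I_i$, $B(I_i)$, $W(v_i)$ and $H(v_i\wedge v_j)$. Here $v_i\wedge v_j$ is the last common ancestor.

Fix $\varepsilon>0$. Call a neutral node \emph{heavy} if, for some $i$, it is an ancestor of $v_i$ and its child subtree not containing $v_i$ has at least $\varepsilon N$ nodes. There are at most $q/\varepsilon$ heavy nodes. Let $T'$ be obtained from $T$ by resampling independently the order of the children and of the bud at every neutral node that is not heavy. The set of resampled nodes depends only on the unordered tree and on the $v_i$. So $T'$ and $T$ have the same law, jointly with the $v_i$.

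Given $T$ and the $v_i$, apply the central limit theorem. The vector $(W'(v_i)/n^{1/4})_i$ is asymptotically centered Gaussian with covariances $H(v_i\wedge v_j)/(3\sqrt n)$, since the heavy and the charged ancestors are negligible. These covariances converge to those of $(8/9)^{1/4}Z$ given $\ee$. Therefore the variables $I_i$, $B(I_i)$, $H(v_i\wedge v_j)$ of $T$, together with the variables $W'(v_i)$ of $T'$, have the required limit. Heights are the same in $T$ and $T'$. It is thus enough to show that $I_i/N$ and $B(I_i)/\sqrt m$ change by amounts tending to $0$ in probability, as $n\to\infty$ and then $\varepsilon\to0$.

Up to negligible terms, $I_i$ and $B(I_i)$ are the total size and the total charge of the subtrees that branch off the ancestral line of $v_i$ before $v_i$. Those with at least $\varepsilon N$ nodes are the same in $T$ and $T'$. By~\eqref{eq:HB}, they converge to the excursion intervals longer than $\varepsilon$ of the process $t\mapsto\ee_t-\min_{[t,U]}\ee$ on $[0,U]$, where $U$ is the limit of $I_i/N$. The rest of $[0,U]$ is a finite union of intervals, whose total length $\lambda_\varepsilon$ tends to $0$ with $\varepsilon$.

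The rescaled total size of the smaller subtrees converges to $\lambda_\varepsilon$. Their rescaled total charge converges to the sum of the increments of $\bb$ over these intervals. Given $(\ee,U)$, this sum is centered Gaussian with variance at most $\lambda_\varepsilon$. The same holds in $T'$, which has the same law. This proves the required bound, and completes the proof of Theorem~\ref{thm:coding}. \qed

\end{document}
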